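\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\tikzset{vertex/.style={fill=black,circle,inner sep=0pt,minimum size=4pt},
         bar/.style={line width=1.1pt}}

\title{Odd realisation numbers from Lucas numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The realisation number of a rigid graph counts, up to congruence, the complex frameworks that share their edge lengths with a generic one.
Dewar, Nixon and Smith recently proved that this number is odd for infinitely many minimally rigid graphs in the plane, using the theory of calligraphs and machine-computed base cases.
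We prove their theorem by one application of B\'ezout's theorem, which gives an explicit family with realisation numbers $2^n-L_n-1$, where $L_n$ is the $n$-th Lucas number.
We also give a short proof of their result that, in any dimension $d$, a minimally rigid graph with odd realisation number has no proper rigid subgraph on more than $d$ vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{framework} $(G,p)$ consists of a finite simple graph $G=(V,E)$ and a placement $p$ of its vertices in $d$-dimensional space.
The graph is \emph{$d$-rigid} if the edge lengths of a generic framework determine it up to isometries and finitely many choices.
Over the complex numbers, the number of choices depends only on $G$ and $d$.
It is called the \emph{$d$-realisation number} and is written $c_d(G)$.

Odd values of $c_d(G)$ greater than one are hard to come by.
They have no real counterpart: by work of Gortler, Healy and Thurston \cite{GHT}, a generic real rigid framework with more than one real realisation has an even number of them.
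Nevertheless, Jackson and Owen \cite[Section 8]{JO} found a minimally 2-rigid graph on eight vertices with $c_2(G)=45$.

Dewar, Nixon and Smith \cite{DNSodd} have now established two general results on this phenomenon.
The first restricts the rigid subgraphs of a minimally $d$-rigid graph with odd realisation number.
Its proof passes through frameworks in Minkowski spaces and uses several theorems on global rigidity, including the parity result above.
The second says that infinitely many minimally 2-rigid graphs have odd realisation number.
They prove this twice, once by an induction along an explicit family $A_n$ and once by a non-constructive gluing argument.
Both proofs rest on the intersection theory of calligraphs due to Grasegger, El Hilany and Lubbes \cite{GEL}.
Both also need the realisation numbers of some small graphs as input, which are supplied by the algorithm of \cite{CGGKLS}.

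\subsection{Our contributions}

We give direct proofs of both results.
The first is \cite[Thm 1.1]{DNSodd}, which we obtain in a slightly sharper form.
As in \cite{DNSodd}, a $d$-rigid graph is a \emph{$d$-MIG} (minimally $d$-isostatic graph) if each of its proper $d$-rigid subgraphs is a complete graph with at most $d$ vertices.

\begin{theorem}\label{thm:mig}
Let $G$ be a minimally $d$-rigid graph with at least $d+2$ vertices.
If $H$ is a proper $d$-rigid subgraph of $G$ with at least $d+1$ vertices, then $2c_d(H)$ divides $c_d(G)$.
In particular, if $c_d(G)$ is odd then $G$ is a $d$-MIG.
\end{theorem}

The divisibility $c_d(H)\mid c_d(G)$ is due to Grasegger \cite[Lem.~3]{Gra}; see also \cite[Thm 1.2]{DNSdim}.
The idea of pairing realisations by complex conjugation appears in \cite{JO,DNSodd}.
Our shortcut is to make some squared edge lengths negative, so that conjugation has no fixed points.

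Our main purpose is to prove the second result, \cite[Thm 1.2]{DNSodd}.
We replace the family $A_n$ with one whose realisation numbers can be found exactly by hand.
For even $n\geq4$, let $T_n$ be formed from an $n$-cycle and a disjoint edge by joining the vertices of the cycle alternately to the two ends of the edge; see Figure~\ref{fig:Tn}.
The \emph{Lucas numbers} are given by $L_1=1$, $L_2=3$ and $L_{n}=L_{n-1}+L_{n-2}$.

\begin{theorem}\label{thm:main}
For every even $n\geq4$, the graph $T_n$ is minimally 2-rigid and
\[
c_2(T_n)=2^n-L_n-1 .
\]
This number is odd exactly when $6$ divides $n$.
In particular, infinitely many minimally 2-rigid graphs have odd 2-realisation number.
\end{theorem}

\begin{figure}[tp]
\centering
\begin{tikzpicture}
\foreach \n/\sh/\val in {4/0/8, 6/4.5/45, 8/9/208}{
  \begin{scope}[xshift=\sh cm]
    \node[vertex] at (0.45,0) {};
    \node[vertex] at (-0.45,0) {};
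    \draw[bar] (0.45,0)--(-0.45,0);
    \foreach \k in {1,...,\n}{
      \pgfmathsetmacro{\anga}{360*(\k+0.5)/\n}
      \pgfmathsetmacro{\angb}{360*(\k+1.5)/\n}
      \pgfmathsetmacro{\hub}{0.45-0.9*mod(\k,2)}
      \node[vertex] at (\anga:1.6) {};
      \draw[bar] (\anga:1.6)--(\angb:1.6);
      \draw[bar] (\anga:1.6)--(\hub,0);
    }
    \node at (0,-2.1) {$c_2(T_{\n})=\val$};
  \end{scope}
}
\end{tikzpicture}
\caption{The graphs $T_4$, $T_6$ and $T_8$. The next two values are $c_2(T_{10})=900$ and $c_2(T_{12})=3773$.}
\label{fig:Tn}
\end{figure}

The graph $T_4$ is $K_{3,3}$, and $T_6$ is the graph of Jackson and Owen (drawn differently in \cite[Fig.~2]{DNSodd}).
The formula thus recovers the known values $8$ and $45$, and neither is assumed in the proof.

The argument runs as follows.
Once the central edge is pinned, each vertex of the cycle moves on a conic.
The edges of the cycle then give $n$ equations on $(\PP^1)^n$, which have $2^{n+1}$ solutions by B\'ezout's theorem.
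Up to reflection, the solutions at infinity are the $L_n$ cyclic binary words with no two adjacent ones.
One of these has multiplicity two, and the rest are simple.

The tools are classical.
We work in isotropic coordinates, which are standard in planar kinematics \cite{Wam} and also underlie \cite{CGGKLS}.
Multihomogeneous B\'ezout numbers are used to bound realisation numbers in \cite{BES}.
Subtracting intersections at infinity is also the principle behind \cite{GEL}; the advantage of $T_n$ is that these intersections can simply be listed.
Mechanically, $T_n$ is a closed chain of four-bar linkages, and other closed chains of this kind were studied by Rojas and Thomas \cite{RT}.

\subsection{Layout of paper}

Section~\ref{sec:prelims} fixes notation and states the standard results that we use.
Theorem~\ref{thm:mig} is proved in Section~\ref{sec:structure} and Theorem~\ref{thm:main} in Section~\ref{sec:family}.
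These two sections are independent of each other, and neither uses a result from \cite{DNSodd}.

\section{Preliminaries}\label{sec:prelims}

We write $\|z\|^2=z_1^2+\dots+z_d^2$ for $z\in\CC^d$.
An \emph{isometry} is an affine map whose linear part preserves this quadratic form.
We also write $\CC^*=\CC\setminus\{0\}$ and $\PP^1=\CC\cup\{\infty\}$.

\subsection{Rigidity and realisation numbers}

A \emph{realisation} of $G=(V,E)$ is a map $p\colon V\to\CC^d$.
It is \emph{generic} if its $d|V|$ coordinates are algebraically independent over $\QQ$.
Its squared edge lengths are recorded by the map
\[
f_G\colon(\CC^d)^V\to\CC^E,\qquad p\mapsto\big(\|p(v)-p(w)\|^2\big)_{vw\in E}.
\]
Realisations $p$ and $q$ are \emph{equivalent} if $f_G(p)=f_G(q)$, and \emph{congruent} if some isometry carries one to the other.
For a $d$-rigid graph $G$ on at least $d+1$ vertices, $c_d(G)$ is the number of congruence classes of realisations equivalent to a generic $p$.
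It does not depend on $p$ \cite{JO,DG,DNSdim}.

A $d$-rigid graph is \emph{minimally $d$-rigid} if deleting any one edge destroys its $d$-rigidity.
We recall the following from \cite{AR}.
A $d$-rigid graph on at most $d$ vertices is complete.
A graph on more vertices is $d$-rigid if and only if the Jacobian of $f_G$ at a generic point has rank $d|V|-\binom{d+1}{2}$, and it is minimally so if and only if the rows of this Jacobian are also linearly independent.
In the latter case, the squared edge lengths of a generic realisation are algebraically independent over $\QQ$.

\begin{theorem}[\cite{PG,Laman}]\label{thm:laman}
A graph $G=(V,E)$ with $|V|\geq2$ is minimally 2-rigid if and only if $|E|=2|V|-3$ and every subgraph on $k\geq2$ vertices has at most $2k-3$ edges.
\end{theorem}

\subsection{Counting solutions}

The \emph{degree} of a dominant polynomial map between complex vector spaces of equal dimension is the common cardinality of its fibres over a suitable non-empty Zariski open set.
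Degrees multiply under composition.
In Section~\ref{sec:structure} we use the usual description of $c_d(G)$ as a degree.
Choose distinct vertices $w_1,\dots,w_d$ of $G$, and let
\[
X_G=\big\{p\in(\CC^d)^V : p_j(w_k)=0\text{ whenever }1\leq k\leq j\leq d\big\}
\]
be the space of \emph{pinned} realisations. It has dimension $d|V|-\binom{d+1}{2}$.

\begin{lemma}[{\cite[Lem.~3.2]{DG}}]\label{lem:pinned}
If $G$ is minimally $d$-rigid with at least $d+1$ vertices, then the restriction $\tilde f_G\colon X_G\to\CC^E$ of $f_G$ is dominant and has degree $2^dc_d(G)$.
\end{lemma}

In Section~\ref{sec:family} we use B\'ezout's theorem for a product of projective lines.

\begin{theorem}[{see \cite[Ch.~IV, \S2.1]{Sha}}]\label{thm:bezout}
Let $F_1,\dots,F_n$ be multihomogeneous forms on $(\PP^1)^n$, where $F_i$ has degree $d_{ij}$ in the $j$-th factor.
If they have finitely many common zeros, then the number of these, counted with multiplicity, is the coefficient of $t_1\cdots t_n$ in $\prod_{i=1}^n\big(\sum_{j=1}^n d_{ij}t_j\big)$.
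\end{theorem}

A common zero is isolated and of multiplicity one precisely when the Jacobian is non-singular there; we then call it \emph{simple}.
More generally, if $F_1,\dots,F_{n-1}$ have independent differentials at a common zero, then its multiplicity is the order of vanishing of $F_n$ along the smooth curve $F_1=\dots=F_{n-1}=0$.

\section{Rigid subgraphs of graphs with odd realisation number}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:mig}]
The rows of the Jacobian of $f_G$ are generically independent, so $H$ is minimally $d$-rigid.
As $H$ is proper and $G$ has no isolated vertices, the set $D=E\setminus E(H)$ is non-empty.
Choose the pinned vertices $w_1,\dots,w_d$ in $H$.
Then $\tilde f_G$ factors as
\[
X_G\xrightarrow{\ \varphi\ }X_H\times\CC^D\xrightarrow{\ \tilde f_H\times\mathrm{id}\ }\CC^{E(H)}\times\CC^D,
\]
where $\varphi(p)$ consists of the restriction of $p$ to $V(H)$ and the squared lengths of the edges in $D$.
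All three spaces have dimension $|E|$ and $\tilde f_G$ is dominant, so $\varphi$ is dominant.
Applying Lemma~\ref{lem:pinned} to $G$ and to $H$ gives $c_d(G)=c_d(H)\deg\varphi$.

The real points of $X_H\times\CC^D$ whose $D$-coordinates are all negative form a Zariski dense set.
Hence the fibre of $\varphi$ over one of them has exactly $\deg\varphi$ elements.
Complex conjugation is an involution of this fibre, since $\varphi$ has real coefficients.
It has no fixed point, since a real realisation has no negative squared lengths.
Thus $\deg\varphi$ is even, and $2c_d(H)\mid c_d(G)$.

If $c_d(G)$ is odd, it follows that every proper $d$-rigid subgraph of $G$ has at most $d$ vertices, and so is complete.
\end{proof}

\section{An infinite family with explicit realisation numbers}\label{sec:family}

Throughout this section $n\geq4$ is even, and indices $i$ are read modulo $n$.

\begin{definition}
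The graph $T_n$ has vertices $u_0,u_1,v_1,\dots,v_n$.
Its edges are $u_0u_1$, the \emph{rim edges} $v_iv_{i+1}$ for all $i$, and the \emph{spokes} $u_0v_i$ for even $i$ and $u_1v_i$ for odd $i$.
\end{definition}

\begin{lemma}\label{lem:rigid}
The graph $T_n$ is minimally 2-rigid.
\end{lemma}

\begin{proof}
There are $n+2$ vertices and $2n+1=2(n+2)-3$ edges.
The graph $T_n-u_0u_1$ is triangle-free, and it is planar: draw $u_0$ inside the rim and $u_1$ outside.
By Euler's formula, its subgraphs on $k\geq3$ vertices have at most $2k-4$ edges.
Now apply Theorem~\ref{thm:laman}.
\end{proof}

We next write down the edge-length equations.
In the coordinates $x=z_1+\mathfrak{i}z_2$ and $y=z_1-\mathfrak{i}z_2$, where $\mathfrak{i}^2=-1$, the form $\|z\|^2$ becomes $xy$.
The linear isometries are then $(x,y)\mapsto(tx,y/t)$ and $(x,y)\mapsto(ty,x/t)$ for $t\in\CC^*$.

Take a generic realisation of $T_n$ and scale it so that $u_0u_1$ has squared length $1$.
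Scaling does not change the number of congruence classes of equivalent realisations.
Let $a_i$ be the squared length of the spoke at $v_i$, and let $b_i$ be that of $v_iv_{i+1}$.
By Lemma~\ref{lem:rigid}, these $2n$ numbers are algebraically independent over $\QQ$.
Put $K=\QQ(a_1,\dots,a_n)$.

Each equivalent realisation is congruent to a realisation $q$ with $q(u_0)=(0,0)$ and $q(u_1)=(1,1)$, and $q$ is unique up to the reflection $(x,y)\mapsto(y,x)$.
The spokes have the correct lengths if and only if
\[
q(v_i)=\begin{cases}(x_i,\ a_i/x_i)&\text{for even }i,\\ (1-x_i,\ 1-a_i/x_i)&\text{for odd }i\end{cases}
\]
for some $\mathbf{x}=(x_1,\dots,x_n)\in(\CC^*)^n$.
The rim edges then impose the equations
\begin{equation}\label{eq:rim}
(x_i+x_{i+1}-1)\Big(\frac{a_i}{x_i}+\frac{a_{i+1}}{x_{i+1}}-1\Big)=b_i\qquad(1\leq i\leq n),
\end{equation}
and the reflection acts by $\sigma(\mathbf{x})=(a_1/x_1,\dots,a_n/x_n)$.
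Clearing denominators in \eqref{eq:rim} gives $F_i(x_i,x_{i+1})=0$, where
\begin{equation}\label{eq:F}
F_i(s,t)=(s+t-1)(a_it+a_{i+1}s-st)-b_ist .
\end{equation}
We homogenise $F_i$ to a form of bidegree $(2,2)$, and let $Z\subseteq(\PP^1)^n$ be the solution set of these $n$ equations.
Since $s^2t^2F_i(a_i/s,a_{i+1}/t)=a_ia_{i+1}F_i(s,t)$, the involution $\sigma$ of $(\PP^1)^n$ preserves $Z$ together with its multiplicities.
Note that $\sigma$ exchanges $0$ and $\infty$ in each coordinate.

\begin{lemma}\label{lem:interior}
The set $Z\cap(\CC^*)^n$ consists of $2c_2(T_n)$ points, all of them simple.
\end{lemma}

\begin{proof}
By the discussion above, $\sigma$ has $c_2(T_n)$ orbits on this set.
A fixed point would satisfy $x_i^2=a_i$ for all $i$, and then \eqref{eq:rim} would make $b_1$ algebraic over $K$.
So every orbit has two points.

The left-hand sides of \eqref{eq:rim} define a morphism $(\CC^*)^n\to\CC^n$ over $K$.
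By the algebraic form of Sard's theorem, its critical values lie in a proper algebraic subset defined over $K$.
This subset cannot contain $(b_1,\dots,b_n)$, so every solution of \eqref{eq:rim} is simple.
\end{proof}

It remains to count the points of $Z$ that have a coordinate equal to $0$ or $\infty$.
Let
\[
W=\big\{\mathbf{x}\in\{0,1\}^n : x_ix_{i+1}=0\text{ for all } i \text{ modulo } n\big\}.
\]
The elements of $W$ correspond to the closed walks of length $n$ for the adjacency matrix $M=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$.
As $\operatorname{tr}M=1$, $\operatorname{tr}M^2=3$ and $M^2=M+I$, we have the familiar count $|W|=\operatorname{tr}M^n=L_n$.

\begin{lemma}\label{lem:boundary}
The set $Z\setminus(\CC^*)^n$ is the disjoint union of $W$ and $\sigma(W)$.
\end{lemma}

\begin{proof}
We have $F_i(0,t)=a_it(t-1)$ and $F_i(s,0)=a_{i+1}s(s-1)$, so $W\subseteq Z$.
Both polynomials have degree exactly two, so neither has a root at $\infty$.
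Hence, in a point of $Z$, a coordinate $x_j$ next to a $0$ lies in $\{0,1\}$.
Applying $\sigma$, a coordinate $x_j$ next to an $\infty$ lies in $\{\infty,a_j\}$.

Every point of $W$ has a coordinate $0$ and no coordinate $\infty$.
By symmetry, it therefore suffices to show that each $\mathbf{x}\in Z$ with a coordinate $0$ lies in $W$.

Suppose that $x_k=0$ and $x_{k+1}=1$.
Let $x_{k+1},\dots,x_{k+m}$ be the maximal run of coordinates in $\CC^*$ starting at $x_{k+1}$, so that $1\leq m\leq n-1$ and $x_{k+m+1}\in\{0,\infty\}$.
Then $x_{k+m}\in\{1,a_{k+m}\}$, so both ends of the run lie in $K$.
If $m\geq2$, then \eqref{eq:rim} puts the $m-1$ numbers $b_{k+1},\dots,b_{k+m-1}$ in the field generated over $K$ by the $m-2$ inner terms of the run.
This contradicts their algebraic independence over $K$.
Hence $m=1$, and $x_{k+2}=0$ because $x_{k+1}=1\neq a_{k+1}$.

So every $0$ in $\mathbf{x}$ is followed either by $0$ or by $1,0$.
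Going round the cycle gives $\mathbf{x}\in W$.
\end{proof}

\begin{lemma}\label{lem:mult}
The point $\mathbf{0}\in W$ has multiplicity two, and all other points of $W$ are simple.
\end{lemma}

\begin{proof}
Let $\mathbf{x}\in W$, and let $P_i$ and $Q_i$ be the values of $\partial F_i/\partial s$ and $\partial F_i/\partial t$ at $(x_i,x_{i+1})$.
Differentiating \eqref{eq:F} gives
\[
\begin{array}{c|ccc}
(x_i,x_{i+1})&(0,0)&(0,1)&(1,0)\\\hline
P_i&-a_{i+1}&a_i-b_i&a_{i+1}\\
Q_i&-a_i&a_i&a_{i+1}-b_i
\end{array}
\]
and all of these entries are non-zero.
Row $i$ of the Jacobian has $P_i$ in column $i$, $Q_i$ in column $i+1$ and zeros elsewhere.
As $n$ is even, its determinant is $\prod_iP_i-\prod_iQ_i$.
If $\mathbf{x}\neq\mathbf{0}$, then $(x_j,x_{j+1})=(0,1)$ for some $j$, and $b_j$ occurs in $P_j$ and in no other entry.
The determinant is then non-zero by algebraic independence, so $\mathbf{x}$ is simple.

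Now let $\mathbf{x}=\mathbf{0}$.
Since all $P_i$ and $Q_i$ are non-zero, the first $n-1$ equations have independent differentials and define a smooth curve near $\mathbf{0}$ on which every $x_i$ is a local parameter.
Dividing \eqref{eq:F} by $st(s+t-1)$ gives
\[
\frac{F_i(x_i,x_{i+1})}{x_ix_{i+1}(x_i+x_{i+1}-1)}=\frac{a_i}{x_i}+\frac{a_{i+1}}{x_{i+1}}-1+\frac{b_i}{1-x_i-x_{i+1}}.
\]
Multiply by $(-1)^i$ and sum over $i$.
As $n$ is even, the first three terms on the right cancel in the sum.
Along the curve, only the term $i=n$ survives on the left, and so
\[
F_n(x_n,x_1)=x_nx_1(x_n+x_1-1)\sum_{i=1}^n\frac{(-1)^ib_i}{1-x_i-x_{i+1}} .
\]
At $\mathbf{0}$ the last sum equals $\sum_i(-1)^ib_i\neq0$.
Hence $F_n$ vanishes to order exactly two along the curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Minimal 2-rigidity is Lemma~\ref{lem:rigid}.
By Lemmas~\ref{lem:interior}--\ref{lem:mult}, the set $Z$ is finite and its multiplicities sum to $2c_2(T_n)+2(L_n+1)$.
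By Theorem~\ref{thm:bezout}, this sum is the coefficient of $t_1\cdots t_n$ in $\prod_{i=1}^n(2t_i+2t_{i+1})$.
That monomial arises in just two ways, by taking the first term of every factor or the second term of every factor.
Thus
\[
2c_2(T_n)+2(L_n+1)=2^{n+1},
\]
and so $c_2(T_n)=2^n-L_n-1$.

Modulo $2$, the Lucas numbers repeat the pattern $1,1,0$.
Hence $c_2(T_n)$ is odd exactly when the even number $n$ is divisible by $3$.
The graphs $T_6,T_{12},T_{18},\dots$ form the required infinite family.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AR}
L.~Asimow and B.~Roth.
The rigidity of graphs.
\emph{Trans. Amer. Math. Soc.}, 245:279--289, 1978.

\bibitem{BES}
E.~Bartzos, I.~Z.~Emiris and J.~Schicho.
On the multihomogeneous B\'ezout bound on the number of embeddings of minimally rigid graphs.
\emph{Appl. Algebra Engrg. Comm. Comput.}, 31, 2020. arXiv:2005.14485.

\bibitem{CGGKLS}
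J.~Capco, M.~Gallet, G.~Grasegger, C.~Koutschan, N.~Lubbes and J.~Schicho.
The number of realizations of a Laman graph.
\emph{SIAM J. Appl. Algebra Geom.}, 2(1):94--125, 2018.

\bibitem{DG}
S.~Dewar and G.~Grasegger.
The number of realisations of a rigid graph in Euclidean and spherical geometries.
\emph{Algebr. Comb.}, 7, 2024. arXiv:2309.16416.

\bibitem{DNSdim}
S.~Dewar, A.~Nixon and B.~Smith.
The $d$-dimensional realisation number of a rigid graph, 2026. arXiv:2602.20766.

\bibitem{DNSodd}
S.~Dewar, A.~Nixon and B.~Smith.
Odd realisation numbers of rigid graphs, 2026. arXiv:2611.12245.

\bibitem{GHT}
S.~J.~Gortler, A.~D.~Healy and D.~P.~Thurston.
Characterizing generic global rigidity.
\emph{Amer. J. Math.}, 132(4):897--939, 2010.

\bibitem{Gra}
G.~Grasegger.
Explorations on the number of realizations of minimally rigid graphs. Preprint, 2025.

\bibitem{GEL}
G.~Grasegger, B.~El Hilany and N.~Lubbes.
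Coupler curves of moving graphs and counting realizations of rigid graphs.
\emph{Math. Comp.}, 93, 2024. arXiv:2205.02612.

\bibitem{JO}
B.~Jackson and J.~C.~Owen.
Equivalent realisations of a rigid graph.
\emph{Discrete Appl. Math.}, 256:42--58, 2019.

\bibitem{Laman}
G.~Laman.
On graphs and rigidity of plane skeletal structures.
\emph{J. Engrg. Math.}, 4:331--340, 1970.

\bibitem{PG}
H.~Pollaczek-Geiringer.
\"Uber die Gliederung ebener Fachwerke.
\emph{Z. Angew. Math. Mech.}, 7:58--72, 1927.

\bibitem{RT}
N.~Rojas and F.~Thomas.
Closed-form solution to the position analysis of Watt--Baranov trusses using the bilateration method.
\emph{J. Mechanisms Robotics}, 3(3), 2011.

\bibitem{Sha}
I.~R.~Shafarevich.
\emph{Basic Algebraic Geometry 1}.
Springer, second edition, 1994.

\bibitem{Wam}
C.~W.~Wampler.
Isotropic coordinates, circularity, and Bezout numbers: planar kinematics from a new perspective.
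In \emph{Proc. ASME Design Engineering Technical Conference}, Irvine, 1996.

\end{thebibliography}
}

\end{document}
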